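\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\tl}{\mathsf{t}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\GP}{GP}
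\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\MS}{MS}

\title{Wedges, links and perfect matching modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected Postnikov diagram has a dimer algebra $A$, and every perfect
matching of its quiver defines an $A$-module. \c{C}anak\c{c}\i, King and
Pressland proved that the indecomposable projectives come from
Muller--Speyer's wedge matchings, that their boundary restrictions are given
by the source labelling, and that Marsh--Scott's dimer partition function is
the cluster character of a syzygy.

We give a short proof of all three theorems, starting from the axioms for a
Postnikov diagram. A matching determines a small graph at each vertex, its
link, and a telescoping sum along strands computes the links of the wedge
matchings. This one calculation leads to the projective modules, to
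resolutions of the simple modules, and to the terms of the minimal projective
resolution of every matching module. Neither thinness nor the Calabi--Yau
property of $A$ is taken as input.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov diagrams \cite{Pos} provide initial seeds for the cluster structures
found by Scott \cite{Sco} on Grassmannians and by Galashin--Lam \cite{GL} on
open positroid varieties. For Grassmannians, Jensen--King--Su \cite{JKS}
modelled this structure by the category $\CM(C)$ of Cohen--Macaulay modules
over an algebra $C$, with a rank one module $M_I$ for each Pl\"ucker
coordinate. Baur--King--Marsh \cite{BKM} brought the diagrams into this
picture by giving each of them a dimer algebra $A$. For any connected diagram,
Pressland \cite{Pre} showed that the Gorenstein projective modules over the
boundary algebra $B=eAe$ form a Frobenius cluster category $\GP(B)$, in which
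$T=eA$ is cluster-tilting.

\c{C}anak\c{c}\i--King--Pressland \cite{CKP} related this category to the
combinatorics of dimers by attaching an $A$-module $N_\mu$ to each perfect
matching $\mu$. The purpose of this paper is to give a simpler proof of their
three main theorems \cite[Thms.~1--3]{CKP}, in the same generality.
Throughout, $D$ is a connected Postnikov diagram with quiver $Q$, and
$P_j=Ae_j$ for $j\in Q_0$.

\subsection{Projective modules and their labels}
The source label $I_j$ of a vertex $j$ is the set of starting points of the
strands having $j$ on their left. It can be read off from $P_j$, by means of a
fully faithful restriction functor $\rho\colon\CM(B)\to\CM(C)$.

\begin{introtheorem}[Theorem~\ref{t:labels}]\label{i:labels}
For every $j\in Q_0$, we have $\rho(eP_j)\cong M_{I_j}$.
\end{introtheorem}

This is a consequence of a description of the whole of $P_j$. Following
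Muller--Speyer \cite{MuSp}, let $\m_j$ be the set of arrows whose downstream
wedge contains $j$.

\begin{introtheorem}[Theorem~\ref{t:proj}]\label{i:proj}
For every $j\in Q_0$, we have $P_j\cong N_{\m_j}$.
\end{introtheorem}

\subsection{Partition functions and cluster characters}
Marsh--Scott \cite{MaSc} expressed twisted Pl\"ucker coordinates as weighted
sums $\MS^\circ(I)$ over the perfect matchings with boundary value $I$; see
\eqref{eq:MS}. Put $F=\Hom_B(T,-)$ and $G=\Ext^1_B(T,-)$, and write $X^v$ for
the formal monomial with exponent $v\in\mathrm{K}_0(\proj A)$.

\begin{introtheorem}[Theorem~\ref{t:main}]\label{i:main}
Suppose that $M\in\CM(B)$ and $\rho M\cong M_I$. Then the syzygy
$\Omega^\circ M$ of Definition~\ref{d:syz} lies in $\GP(B)$, and
\[
 \MS^\circ(I)=X^{[F\Omega^\circ M]}\sum_{E\leq G\Omega^\circ M}X^{-[E]}.
\]
\end{introtheorem}

The right-hand side is the Caldero--Chapoton formula \cite{CC}, in the form
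given to it by Fu--Keller \cite{FK}.

\subsection{Comparison with earlier proofs}
The argument in \cite{CKP} has four substantial ingredients. The first is that
$A$ is thin, meaning that each $e_iAe_j$ is free of rank one over $\CC[[t]]$,
for which it draws on the analysis of paths in \cite{BKM}. The second is the
internal $3$-Calabi--Yau property of $A$ from \cite{Pre}. (For consistency on
more general surfaces, see Berggren--Serhiyenko \cite{BS}.) The third is an
explicit resolution of $N_\mu$, shown to be exact by repeatedly changing the
matching until a given graded piece lies in degree zero. The fourth is a
covering theorem for the wedges of strand polygons. Later work of
Jensen--King--Su \cite{JKS2} and Fei \cite{Fei} extends the relationship
between syzygies, partition functions and twists beyond rank one, relying on
\cite{Pre} or \cite{CKP} for the passage to dimer models.

We replace all four ingredients by one statement. The \emph{link} $L_i(\mu)$
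is a graph whose nodes are the unmatched arrows into $i$ and whose edges are
the matched internal arrows out of $i$. Proposition~\ref{p:key} says that
\begin{equation}\label{eq:key}
 \text{$L_i(\m_j)$ is empty if $i=j$, and is contractible otherwise.}
\end{equation}
Connectedness of these links gives Theorem~\ref{i:proj}, and with it thinness,
by a short induction. Their acyclicity shows that the standard complexes
resolve the simple modules. It follows that the multiplicities of $P_i$ in the
minimal projective resolution of $N_\mu$ are the reduced Betti numbers of
$L_i(\mu)$, so the explicit resolution \cite[Thm.~6.9]{CKP} is not needed, and
we do not reprove it. Apart from the description of $Q$ recalled in
Section~\ref{s:diagrams}, the proofs use only textbook topology and
homological algebra.

Several of the ideas are borrowed. The numerical identities behind
\eqref{eq:key} are due to Muller--Speyer \cite[Lem.~5.1, Thm.~5.3]{MuSp} and
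were reproved in \cite[\S7]{CKP}. Our contribution is to obtain them by
telescoping and to derive all of the algebra from them. The complexes in
Section~\ref{s:res} are the usual ones for a quiver with potential
\cite{Gin,Bro,Pre}. Reading such a complex cellularly is in the spirit of
\cite[\S6]{CKP}, and the outcome is an analogue of Hochster's formula for
monomial ideals \cite[Ch.~1]{MiSt}. Height functions are classical \cite{Pro};
for plabic graphs, see Anderson--Musiker \cite{AM}. Finally, the bijection
between matchings and submodules, the four-term exact sequence and the
comparison of weights in Section~\ref{s:MS} follow \cite{CKP}.

\subsection{Structure of the paper}
Section~\ref{s:diagrams} contains the definitions, and Section~\ref{s:wedges}
the proof of \eqref{eq:key}. Theorems~\ref{i:labels} and \ref{i:proj} are
deduced in Section~\ref{s:proj}. The homological consequences are drawn in
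Section~\ref{s:res}, and applied in Section~\ref{s:MS} to prove
Theorem~\ref{i:main}.

\section{Postnikov diagrams and dimer algebras}\label{s:diagrams}

This section fixes notation. Our conventions agree with those of \cite{CKP}.

\begin{definition}
Take a disc with $n\geq2$ marked points on its boundary, numbered clockwise.
A \emph{Postnikov diagram} is a collection of $n$ oriented \emph{strands} in
the disc, one starting and one ending at each marked point. The strands have
finitely many crossings, all transverse double points, whose signs alternate
along each strand. Moreover,
\begin{itemize}
\item[(b1)] no strand crosses itself, and
\item[(b2)] two strands pass through any two of their common crossings in
opposite orders.
\end{itemize}
Marked points count as crossings for the alternation and for (b2). The diagram
is \emph{connected} if its strands have connected union.
\end{definition}

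The strands cut the disc into \emph{regions}. A region is \emph{black} if it
is bounded by an anticlockwise cycle of strand pieces, \emph{white} if it is
bounded by a clockwise one, and \emph{alternating} otherwise. The quiver $Q$
has a vertex $i$ for each alternating region $R_i$. It has an arrow
$\alpha\colon\tl\alpha\to\hd\alpha$ through each crossing, as in
Figure~\ref{f:crossing}, and those through marked points are the
\emph{boundary} arrows. The arrows at the corners of a black or white region
$R_f$ form an oriented cycle, bounding a \emph{face} $f$ of the same colour.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.4]
\fill[gray!20] (0,0)--(1.15,1.15)--(-1.15,1.15)--cycle;
\draw[thick,->] (-1.15,-1.15)--(1.15,1.15) node[right] {$w_\alpha$};
\draw[thick,->] (1.15,-1.15)--(-1.15,1.15) node[left] {$b_\alpha$};
\draw[red,thick,-latex] (0,-0.6)--(0,0.6);
\node[red] at (0.17,-0.47) {$\alpha$};
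\node at (0,0.87) {$R_{\hd\alpha}$};
\node at (0,-0.9) {$R_{\tl\alpha}$};
\node at (-0.95,0) {black};
\node at (0.95,0) {white};
\end{tikzpicture}
\caption{The regions at an internal arrow, with the start of its wedge shaded.
At a boundary arrow, only the left or right half of the picture is present.}
\label{f:crossing}
\end{figure}

As $D$ is connected, $Q$ is a dimer model in the disc \cite[\S3]{BKM},
\cite[\S2]{CKP}. This means that $Q$ has no loops and that its vertices,
arrows and faces form a cell decomposition of the disc. The boundary circle
consists of the $n$ boundary arrows and $n$ \emph{boundary} vertices, and all
other arrows and vertices are \emph{internal}. A boundary arrow lies in a
single face, and an internal arrow in one face of each colour. Thus incoming
and outgoing arrows alternate around each vertex, as do black and white faces.

We compose paths from right to left. For an internal arrow $\beta$, write the
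boundaries of its black and white faces as $\beta^+q_\beta^+\beta$ and
$\beta^-q_\beta^-\beta$ respectively, where $\beta^\pm$ are arrows with head
$\tl\beta$, and $q_\beta^\pm$ are paths, possibly trivial.

\begin{definition}
The \emph{dimer algebra} $A$ is the complete path algebra of $Q$ over $\CC$,
modulo the closed ideal generated by the relations
\begin{equation}\label{eq:rel}
 \beta^+q_\beta^+=\beta^-q_\beta^-\qquad(\beta\text{ internal}).
\end{equation}
We let $e$ be the sum of the idempotents $e_i$ at boundary vertices, and put
$B=eAe$ and $T=eA$.
\end{definition}

By \eqref{eq:rel}, all the face boundaries starting at a given vertex are
equal in $A$. Summing over the vertices gives a central element $t$, so $A$
and $B$ are algebras over $Z=\CC[[t]]$. Modules are finitely generated left
modules unless we say otherwise. We write $\CM(B)$ for the category of
$B$-modules that are free over $Z$, and $\GP(B)$ for that of the $B$-modules
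$Y$ with $\Ext^m_B(Y,B)=0$ for all $m>0$.

The boundary arrow at a marked point $r$, and the rest of the boundary of its
face, are two paths running in opposite directions between adjacent boundary
vertices. We call the clockwise one $x_r$ and the anticlockwise one $y_r$.
The arrow itself is $x_r$ exactly when its face is white.

\begin{definition}
A \emph{perfect matching} is a set $\mu$ of arrows containing exactly one
arrow of each face. We identify $\mu$ with its indicator function, and define
the \emph{degree} $\mu(p)$ of a path $p$ by summing over its arrows. The
\emph{boundary value} of $\mu$ is $\partial\mu=\{r:\mu(x_r)=1\}$.
\end{definition}

Let $k$ be the number of white faces, minus the number of black faces, plus
the number of anticlockwise boundary arrows; the pair $(k,n)$ is the
\emph{type} of $D$. If we sum $\mu$ over the white faces and subtract its sum
over the black ones, then the internal arrows cancel and we find that
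$|\partial\mu|=k$.

\section{Wedges and links}\label{s:wedges}

In this section we prove \eqref{eq:key}. Axioms (b1) and (b2) are needed only
to know that wedges are well defined.

\begin{definition}
For $i\in Q_0$, let $L_i$ be the graph with a node for each arrow with head
$i$, and an edge from $\beta^-$ to $\beta^+$ for each internal arrow $\beta$
with tail $i$. The \emph{link} $L_i(\mu)$ of a perfect matching $\mu$ consists
of the nodes not in $\mu$ and the edges in $\mu$.
\end{definition}

The link is a subgraph, because $\beta\in\mu$ forces $\beta^\pm\notin\mu$.
Since the arrows alternate around $i$, the graph $L_i$ is a circle if $i$ is
internal, and an interval (possibly a point) if not. Hence $L_i(\mu)$ is
either a circle or a disjoint union of intervals. In particular, it is
contractible if and only if its Euler characteristic
\begin{equation}\label{eq:chi}
 \chi(L_i(\mu))=\sum_{\hd\alpha=i}\bigl(1-\mu(\alpha)\bigr)
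 -\sum_{\substack{\tl\beta=i\\ \text{internal}}}\mu(\beta)
\end{equation}
is equal to $1$.

Two half-strands leave the crossing at an internal arrow $\alpha$ and run to
the boundary. Let $b_\alpha$ be the one that sets out along the black region
and $w_\alpha$ the one that sets out along the white region. At a boundary
arrow one of these is a whole strand, and we take the other to be empty. By
(b1) and (b2), the curve $b_\alpha\cup w_\alpha$ does not cross itself. Its
ends are on the boundary, so it divides the open disc into two parts.

\begin{definition}[{\cite[\S5]{MuSp}}]
The \emph{downstream wedge} $W_\alpha$ is the part containing $R_{\hd\alpha}$,
which lies to the left of $w_\alpha$ and to the right of $b_\alpha$. For
$j\in Q_0$, put $\m_j=\{\alpha\in Q_1:R_j\subseteq W_\alpha\}$.
\end{definition}

As Figure~\ref{f:crossing} shows, the black and white regions at $\alpha$ are
outside $W_\alpha$, and so is $R_{\tl\alpha}$ when $\alpha$ is internal.

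\begin{proposition}\label{p:key}
Each $\m_j$ is a perfect matching. The link $L_i(\m_j)$ is empty for $i=j$ and
contractible for $i\neq j$.
\end{proposition}

\begin{proof}
The crossings cut the strands into \emph{segments}. For an integer-valued
function $g$ on the regions, let $dg$ be the formal sum of segments in which
the coefficient of $\sigma$ is the value of $g$ on the left of $\sigma$ minus
its value on the right. If $dg=0$, then $g$ is constant. Identifying regions
and wedges with their indicator functions, and half-strands with the sums of
their segments, we have
\[
 dW_\alpha=w_\alpha-b_\alpha.
\]

Each segment $\sigma$ runs from an arrow $\alpha$ to the next arrow $\beta$ of
some face $f$, and separates $R_f$ from $R_i$, where $i=\hd\alpha=\tl\beta$.
The region $R_f$ is on its left if $f$ is black, and on its right if $f$ is
white. At $\beta$, the strand either ends or continues along a region of the
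other colour, so
\begin{equation}\label{eq:segment}
 \sigma=\begin{cases}
 b_\alpha-w_\beta&\text{if $f$ is black,}\\
 w_\alpha-b_\beta&\text{if $f$ is white.}
 \end{cases}
\end{equation}

Summing \eqref{eq:segment} around a face $f$ of either colour gives
$dR_f=\sum_{\alpha\in f}(b_\alpha-w_\alpha)$. Thus
$R_f+\sum_{\alpha\in f}W_\alpha$ is constant, and its value on $R_f$ is $1$.
Evaluating on $R_j$ shows that $\m_j$ contains exactly one arrow of $f$.

Next, $dR_i$ is the sum of the segments around $R_i$ that border white
regions, minus the sum of those that border black ones. When we substitute
\eqref{eq:segment}, an arrow $\alpha$ with head $i$ contributes
$w_\alpha-b_\alpha$; if it lacks a face of one colour, the corresponding term
is zero anyway. An internal arrow $\beta$ with tail $i$ contributes
$w_\beta-b_\beta$. A boundary arrow with tail $i$ contributes only its empty
half-strand. Therefore
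\[
 \sum_{\hd\alpha=i}(1-W_\alpha)
 -\sum_{\substack{\tl\beta=i\\ \text{internal}}}W_\beta+R_i
\]
is constant, and its value on $R_i$ is $1$. Evaluating on $R_j$ and comparing
with \eqref{eq:chi}, we get $\chi(L_i(\m_j))=1$ for $i\neq j$, so this link is
contractible. Lastly, $L_j(\m_j)$ has no nodes, since $\m_j$ contains every
arrow with head $j$.
\end{proof}

Given a perfect matching $\nu$ and a `height function'
$\varphi\colon Q_0\to\ZZ$, put
\[
 \nu_\varphi(\alpha)=\nu(\alpha)+\varphi(\tl\alpha)-\varphi(\hd\alpha).
\]
This function sums to $1$ around each face, so it is a perfect matching
precisely when it is non-negative.

\begin{corollary}\label{c:heights}
Let $\mu$ and $\nu$ be perfect matchings.
\begin{enumerate}
\item[(a)] We have $\mu=\nu_\varphi$ for some $\varphi$, unique up to adding a
constant.
\item[(b)] Every non-trivial oriented cycle $c$ has $\mu(c)>0$. Hence there
are finitely many paths of each degree, and no face boundary visits a vertex
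twice.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because $\mu-\nu$ is an integral $1$-cocycle on the disc. It
implies that $\mu(c)$ is independent of $\mu$. If $c$ passes through $j$, then
$\m_j(c)>0$, since $c$ contains an arrow with head $j$. For the last sentence
of (b), note that a path of degree $0$ cannot repeat a vertex, and a cycle of
degree $1$ cannot split into two cycles.
\end{proof}

\section{Projective modules and labels}\label{s:proj}

We now use the connectedness of the links to determine the projective
$A$-modules.

\begin{definition}[{\cite[\S4]{CKP}}]
The \emph{perfect matching module} $N_\mu$ has $e_iN_\mu=Z$ for every vertex
$i$, and a path $p$ acts on it as multiplication by $t^{\mu(p)}$.
\end{definition}

Infinite sums of paths act by Corollary~\ref{c:heights}(b), and both sides of
\eqref{eq:rel} have degree $1-\mu(\beta)$, so this is an $A$-module.

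\begin{theorem}\label{t:proj}
The homomorphism $P_j\to N_{\m_j}$ taking $e_j$ to $1\in e_jN_{\m_j}$ is an
isomorphism.
\end{theorem}

\begin{proof}
Take degrees with respect to $\m_j$. We claim that, for every vertex $i$,
there is a path $j\to i$ of degree $0$, and that all such paths give the same
element $p_i\in A$. By Corollary~\ref{c:heights}(b), the arrows of degree $0$
form an acyclic quiver, so we may assume the claim for all vertices preceding
$i$ in this quiver.

No arrow of degree $0$ ends at $j$, so the claim holds there with $p_j=e_j$.
If $i\neq j$, the paths in question give exactly the elements
$\alpha p_{\tl\alpha}$, for $\alpha$ a node of $L_i(\m_j)$. For an edge
$\beta$ of this link, the paths $\beta^\pm q_\beta^\pm$ have degree $0$, and
so
\[
 \beta^+p_{\tl\beta^+}=\beta^+q_\beta^+p_{\hd\beta}
 =\beta^-q_\beta^-p_{\hd\beta}=\beta^-p_{\tl\beta^-}.
\]
The link is non-empty and connected by Proposition~\ref{p:key}, which proves
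the claim.

If $\alpha\notin\m_j$, then $\alpha p_{\tl\alpha}=p_{\hd\alpha}$. If
$\alpha\in\m_j$, then a path $q$ completing $\alpha$ to a face has degree $0$,
so $\alpha p_{\tl\alpha}=\alpha qp_{\hd\alpha}=tp_{\hd\alpha}$. By induction
on length, every path $j\to i$ of degree $d$ equals $t^dp_i$. There are
finitely many paths of each degree and the ideal of relations is closed, so
$e_iP_j=Zp_i$. Our homomorphism takes $zp_i$ to $z\in e_iN_{\m_j}$, and is
therefore bijective.
\end{proof}

\begin{corollary}\label{c:thin}
Each $e_iAe_j$ is freely generated over $Z$ by a path $p_{ij}$. For any
perfect matching $\mu$, two paths $j\to i$ of the same degree are equal in
$A$, and $A[t^{-1}]=\End_\KK(N_\mu[t^{-1}])$, where $\KK=Z[t^{-1}]$.
\end{corollary}

\begin{proof}
We have just proved the first statement, and that every path $p\colon j\to i$
is of the form $t^dp_{ij}$. Acting on $N_\mu$ shows that
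$d=\mu(p)-\mu(p_{ij})$. Finally, the $p_{ij}$ act on
$N_\mu[t^{-1}]=\KK^{Q_0}$ as non-zero multiples of the matrix units.
\end{proof}

The algebra $C$ of \cite{JKS} is defined by treating the $x_r$ and $y_r$ as
the arrows of a quiver on the boundary vertices. It is the complete path
algebra of this quiver, subject to $xy=yx$ and $x^{n-k}=y^k$, where
$x=\sum x_r$ and $y=\sum y_r$. It is a $Z$-algebra via $t=xy$, and $\CM(C)$
consists of its $Z$-free modules. For a $k$-subset $I$ of the marked points,
$M_I$ is the $C$-module with $Z$ at every vertex, on which $(x_r,y_r)$ acts as
$(t,1)$ for $r\in I$ and as $(1,t)$ for $r\notin I$. Thus $I$ can be recovered
from the isomorphism class of $M_I$.

\begin{theorem}\label{t:labels}
The paths $x_r$ and $y_r$ define a homomorphism $C\to B$, and restriction
along it is a fully faithful functor $\rho\colon\CM(B)\to\CM(C)$. We have
$\rho(eN_\mu)=M_{\partial\mu}$ for each perfect matching $\mu$, and
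$\rho(eP_j)\cong M_{I_j}$ for each $j\in Q_0$.
\end{theorem}

\begin{proof}
In $B$ we have $xy=te=yx$. With respect to any perfect matching, the cycles
$x^n$ and $y^n$ at a vertex have degrees $k$ and $n-k$, so $0<k<n$ by
Corollary~\ref{c:heights}(b). The paths $x^{n-k}$ and $y^k$ from a given
vertex have the same head, and pass complementary sets of marked points. If
the first has degree $d$, then the $k$ remaining $x_r$ have total degree
$k-d$, so the second also has degree $d$. They are therefore equal, by
Corollary~\ref{c:thin}, and we obtain $C\to B$.

The image contains a path between any two boundary vertices, so it contains
$t^dB$ for large $d$. Hence a $C$-linear map between $Z$-free $B$-modules is
$B$-linear, and $\rho$ is fully faithful.

The equality $\rho(eN_\mu)=M_{\partial\mu}$ holds by definition, so by
Theorem~\ref{t:proj} it remains to see that $\partial\m_j=I_j$. Let $\alpha$
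be the boundary arrow at $r$. If $\alpha=x_r$, then the strand starting at $r$
is $w_\alpha$, and $W_\alpha$ is its left side. If $\alpha=y_r$, then this
strand is $b_\alpha$, and $W_\alpha$ is its right side. Either way,
$\m_j(x_r)=1$ if and only if $j$ is on the left of the strand.
\end{proof}

\section{Resolutions}\label{s:res}

By Corollary~\ref{c:thin}, $A$ and $B$ are finite over $Z$, so they are
Noetherian and semiperfect. Write $S_i$ and $S_i'$ for the simple left and
right $A$-modules at $i$. Every $A$-module $N$ has a minimal projective
resolution, whose $m$-th term contains $P_i$ with multiplicity
$\dim\Tor^A_m(S_i',N)$. In this section we compute these numbers for $N_\mu$,
and then compare extensions over $A$ and $B$.

\begin{definition}
For a vertex $i$ and an $A$-module $N$, let $\kappa_i(N)$ be the complex
\[
 e_iN\xrightarrow{\ \partial_3\ }\bigoplus_\beta e_{\hd\beta}N
 \xrightarrow{\ \partial_2\ }\bigoplus_\alpha e_{\tl\alpha}N
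 \xrightarrow{\ \partial_1\ }e_iN
\]
in degrees $3,2,1,0$, with the term of degree $3$ omitted if $i$ is a boundary
vertex. Here $\alpha$ and $\beta$ run over the nodes and edges of $L_i$. The
components of $\partial_3$ and $\partial_1$ are the arrows $\beta$ and
$\alpha$ respectively, and $\partial_2$ maps the summand indexed by $\beta$ to
those indexed by $\beta^\pm$ via $\pm q_\beta^\pm$.
\end{definition}

The equations $\partial_1\partial_2=0$ and $\partial_2\partial_3=0$ are the
relations \eqref{eq:rel} for the arrows $\beta$ and $\alpha$ respectively.
Below, $\widetilde H$ denotes reduced homology, with
$\widetilde H_{-1}(\varnothing;\CC)=\CC$.

\begin{lemma}\label{l:link}
For any perfect matching $\mu$, we have
$H_m(\kappa_i(N_\mu))\cong\widetilde H_{m-1}(L_i(\mu);\CC)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the interval $L_i$ if $i$ is a boundary vertex, and the
polygon bounded by $L_i$ otherwise. Its edges are coherently oriented, since
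the colours of the faces alternate around $i$. The summands of
$\kappa_i(N_\mu)$ are indexed by the cells of $\Delta$, together with an empty
cell of dimension $-1$. Embed each summand in $e_iN_\mu=Z$ by acting with
\[
 e_i,\qquad\alpha,\qquad\beta^+q_\beta^+=\beta^-q_\beta^-,\qquad t,
\]
according as the cell has dimension $-1$, $0$, $1$ or $2$. The differentials
then become cellular boundary maps. So, up to a shift of degree by one,
$\kappa_i(N_\mu)$ is a subcomplex of the augmented chain complex
$\widetilde C(\Delta;Z)$.

The four elements above have degrees $0$, $\mu(\alpha)$, $1-\mu(\beta)$ and
$1$. Thus the image of a summand is $Z$ for the empty cell and the cells of
$L_i(\mu)$, and is $tZ$ for all other cells. Since $Z=\CC\oplus tZ$, the
subcomplex is
\[
 \widetilde C(L_i(\mu);\CC)\oplus\widetilde C(\Delta;tZ)
\]
as a complex of vector spaces. The second summand is exact because $\Delta$ is
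contractible.
\end{proof}

\begin{theorem}\label{t:tor}
The complex $\kappa_i(A)$ is a projective resolution of $S_i'$. Consequently,
every $A$-module has projective dimension at most $3$, and so has a class in
$\mathrm{K}_0(\proj A)$. For any perfect matching $\mu$,
\begin{gather}
 \Tor^A_m(S_i',N_\mu)\cong\widetilde H_{m-1}(L_i(\mu);\CC),\label{eq:tor}\\
 {}[N_\mu]=\sum_{i\in Q_0}[P_i]-\sum_{\alpha\notin\mu}[P_{\hd\alpha}]
 +\sum_{\substack{\beta\in\mu\\ \textup{internal}}}[P_{\tl\beta}].
 \label{eq:class}
\end{gather}
\end{theorem}

\begin{proof}
The terms of $\kappa_i(A)$ are projective right modules, and
$\kappa_i(A)e_j\cong\kappa_i(N_{\m_j})$ by Theorem~\ref{t:proj}. By
Lemma~\ref{l:link} and Proposition~\ref{p:key}, this complex is exact for
$j\neq i$, while for $j=i$ its only homology is $\CC$ in degree $0$. So
$\kappa_i(A)$ resolves $S_i'$, and $\Tor^A_m(S_i',N)=H_m(\kappa_i(N))$ for all
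$N$. This gives the bound on projective dimension, as well as \eqref{eq:tor}.
Hence the coefficient of $[P_i]$ in $[N_\mu]$ is $1-\chi(L_i(\mu))$, which by
\eqref{eq:chi} is what \eqref{eq:class} asserts.
\end{proof}

The second half of the next proof is a standard argument about idempotents
(cf.~\cite{APT}).

\begin{proposition}\label{p:ext}
Let $P\in\add(Ae)$. For every $A$-module $N$ and every $m\geq0$, restriction
gives an isomorphism $\Ext^m_A(N,P)\cong\Ext^m_B(eN,eP)$. In particular,
taking $N=A$, we have $F(eP)\cong P$ and $G(eP)=0$.
\end{proposition}

\begin{proof}
Let $i$ be an internal vertex. Reversing the strands of $D$ gives a connected
Postnikov diagram with dimer algebra $A^{\mathrm{op}}$. For this diagram,
Theorem~\ref{t:tor} provides a resolution
\[
 0\to P_i\to\bigoplus_{\hd\alpha=i}P_{\tl\alpha}
 \to\bigoplus_{\tl\beta=i}P_{\hd\beta}\to P_i\to S_i\to0,
\]
whose maps are right multiplication by the elements $\alpha$,
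$\mp q_\beta^\pm$ and $\beta$. Applying $\Hom_A(-,P_j)$ to its projective
terms gives $\kappa_i(P_j)$, up to the sign of $\partial_2$, and this is exact
for $j\neq i$. Thus $\Ext^*_A(S_i,P)=0$.

Suppose that $Y$ is an $A$-module with $eY=0$. By Corollary~\ref{c:thin}, the
ideal $AeA$ contains a power of $t$, so $Y$ has finite length. Its composition
factors are at internal vertices, and hence $\Ext^*_A(Y,P)=0$.

Now let $U_\bullet\to eN$ be a projective resolution over $B$. The map
$Ae\otimes_BU_\bullet\to N$ becomes a quasi-isomorphism on multiplying by $e$,
so the homology modules of its cone are killed by $e$. The cone vanishes in
negative homological degrees, so the hyper-Ext spectral sequence shows that
$\mathbf{R}\!\Hom_A(-,P)$ vanishes on it. As $Ae\otimes_BU_\bullet$ is a
complex of projectives, we conclude that
\[
 \Ext^m_A(N,P)\cong H^m\Hom_A(Ae\otimes_BU_\bullet,P)
 =H^m\Hom_B(U_\bullet,eP)=\Ext^m_B(eN,eP).\qedhere
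\]
\end{proof}

\section{The partition function as a cluster character}\label{s:MS}

For a $B$-module $Y$, the Caldero--Chapoton formula is
\[
 \Phi(Y)=X^{[FY]}\sum_{E\leq GY}X^{-[E]}.
\]
In general the submodules of a given class are counted by the Euler
characteristic of the variety they form, but in our case there will be only
finitely many. For the rest of the paper, fix $M\in\CM(B)$ with
$\rho M\cong M_I$. We identify $eFM$ with $M$, and write $AM$ for the
submodule of $FM$ that it generates.

\begin{lemma}\label{l:lattices}
The modules $N$ with $AM\leq N\leq FM$ are in bijection with the perfect
matchings $\mu$ with $\partial\mu=I$, in such a way that $N\cong N_\mu$.
Moreover, $FM$ has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Choose a perfect matching $\nu$ and let $V=N_\nu[t^{-1}]$. Call a non-zero
finitely generated $A$-submodule of $V$ a \emph{lattice}. By
Corollary~\ref{c:thin} a lattice is non-zero at every vertex, so it has the
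form $N(\varphi)=\bigoplus_it^{\varphi(i)}Z$. Such a sum is a submodule
exactly when $\nu_\varphi\geq0$, that is, when $\nu_\varphi$ is a perfect
matching, and then $N(\varphi)\cong N_{\nu_\varphi}$.

The module $FM\subseteq\Hom_Z(T,M)$ is free of finite rank over $Z$, so it
embeds in $FM[t^{-1}]$. The latter is a module for the matrix algebra
$A[t^{-1}]$, of dimension one over $\KK$ at each boundary vertex, and so it is
isomorphic to $V$. Thus $FM$ is isomorphic to a lattice, and hence to a
perfect matching module. We may therefore choose $\nu$ so that
$FM=N_\nu=N(0)$. Then $\partial\nu=I$, by Theorem~\ref{t:labels}.

If $N$ is any lattice with $eN=M$, then the natural map $N\to F(eN)=FM$ is the
identity on $M$. It extends to an endomorphism of $V$, which must be a scalar
and hence is the identity. So $N\leq FM$. It follows that the modules between
$AM$ and $FM$ are exactly the lattices with $eN=M$, that is, the lattices
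$N(\varphi)$ with $\varphi=0$ on the boundary vertices. On the other hand, a
perfect matching $\nu_\varphi$ has the same boundary value as $\nu$ exactly
when $\varphi$ is constant on the boundary vertices. The bijection now follows
from Corollary~\ref{c:heights}(a).

Suppose that some $L_i(\nu)$ is a circle. Then $i$ is internal and $\nu$
contains every arrow with tail $i$. Taking $\varphi$ to be $-1$ at $i$ and $0$
elsewhere gives a lattice $N$ with $eN=M$ that is not contained in $FM$, a
contradiction. So $\Tor^A_2(S_i',FM)=0$ for all $i$, by \eqref{eq:tor}.
\end{proof}

\begin{proposition}\label{p:syzygy}
Let $0\to\Omega\to eP\to M\to0$ be an exact sequence of $B$-modules, with
$P\in\add(Ae)$. Then $\Omega\in\GP(B)$ and
\[
 \Phi(\Omega)=\sum_{\mu:\,\partial\mu=I}X^{[P]-[N_\mu]}.
\]
\end{proposition}

\begin{proof}
For $m>0$, Proposition~\ref{p:ext} and Lemma~\ref{l:lattices} give
\[
 \Ext^m_B(\Omega,B)\cong\Ext^{m+1}_B(M,B)\cong\Ext^{m+1}_A(FM,Ae)=0.
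\]
By Proposition~\ref{p:ext} again, applying $F$ produces an exact sequence
\[
 0\to F\Omega\to P\to FM\to G\Omega\to0.
\]
The image of $P$ is $AM$, since $P$ is generated by $eP$. So the submodules of
$G\Omega$ are the quotients $E=N/AM$ with $AM\leq N\leq FM$, and
\[
 [F\Omega]-[E]=\bigl([P]-[AM]\bigr)-\bigl([N]-[AM]\bigr)=[P]-[N].
\]
The formula follows from Lemma~\ref{l:lattices}.
\end{proof}

It remains to choose $P$ so that the exponents are those of Marsh--Scott.

\begin{definition}[{\cite[\S\S9--10]{CKP}}]\label{d:syz}
Put $P_I^\circ=\bigoplus_{r\in I}P_{\hd x_r}$, and map $eP_I^\circ$ to $M$ by
sending each $e_{\hd x_r}$ to a $Z$-generator of $e_{\hd x_r}M$. We write
$\Omega^\circ M$ for the kernel.
\end{definition}

This map is surjective. Indeed, $I\neq\varnothing$, so every boundary vertex
is reached from some $\hd x_r$ with $r\in I$ by a sequence of paths $x_s$ with
$s\notin I$, and these act invertibly between the fibres of $M$.

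The Marsh--Scott formula is defined for diagrams that are
\emph{$\circ$-standardised}, meaning that all boundary arrows are clockwise.
In this case, put
\[
 \wt(D)=\sum_{i\text{ internal}}[P_i],\qquad
 \wt^\circ(\mu)=\sum_{\substack{\beta\in\mu\\ \text{internal}}}\
 \sum_{i\in\operatorname{bl}(\beta)\smallsetminus\{\tl\beta,\hd\beta\}}[P_i],
\]
where $\operatorname{bl}(\beta)$ is the vertex set of the black face
containing $\beta$, and let
\begin{equation}\label{eq:MS}
 \MS^\circ(I)=X^{-\wt(D)}\sum_{\mu:\,\partial\mu=I}X^{\wt^\circ(\mu)}.
\end{equation}

\begin{remark}\label{r:standard}
For a general connected diagram, $\MS^\circ(I)$ is computed as in \cite{CKP}
after first standardising, by twisting the two strands next to each
anticlockwise boundary arrow $y_r$. This glues a white digon onto $y_r$. The
one new relation identifies the one new arrow with the path $x_r$, so $A$, $B$
and $\rho$ are unchanged.
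\end{remark}

\begin{theorem}\label{t:main}
Let $D$ be a connected Postnikov diagram, and let $M\in\CM(B)$ satisfy
$\rho M\cong M_I$. Then $\Omega^\circ M\in\GP(B)$ and
$\MS^\circ(I)=\Phi(\Omega^\circ M)$.
\end{theorem}

\begin{proof}
By Remark~\ref{r:standard}, we may assume that $D$ is $\circ$-standardised.
Let $\partial\mu=I$. The black faces partition the internal arrows, and each
contains one arrow of $\mu$. By Corollary~\ref{c:heights}(b), each vertex of a
face is the head of exactly one of its arrows. Hence
\[
 \wt^\circ(\mu)
 =\sum_{\alpha\text{ internal}}[P_{\hd\alpha}]
 -\sum_{\substack{\beta\in\mu\\ \text{internal}}}
   \bigl([P_{\hd\beta}]+[P_{\tl\beta}]\bigr)
 =\sum_{\substack{\alpha\notin\mu\\ \text{internal}}}[P_{\hd\alpha}]
 -\sum_{\substack{\beta\in\mu\\ \text{internal}}}[P_{\tl\beta}].
\]
The boundary arrows are the $x_r$, whose heads run once through the boundary
vertices, so
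\[
 \wt(D)+[P_I^\circ]=\sum_{i\in Q_0}[P_i]
 -\sum_{\substack{\alpha\notin\mu\\ \text{boundary}}}[P_{\hd\alpha}].
\]
Subtracting the first equation from the second and using \eqref{eq:class}
gives
\[
 \wt^\circ(\mu)-\wt(D)=[P_I^\circ]-[N_\mu].
\]
The theorem is now the case $P=P_I^\circ$ of Proposition~\ref{p:syzygy}.
\end{proof}

\end{document}
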